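\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ylo}{\underline{y}}
\newcommand{\yhi}{\overline{y}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Protecting Democracy from Social Media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A platform that controls what voters see can overturn Condorcet's jury theorem. We show that, with strategic voters, a vanishingly small change to majority rule prevents this. The new rule uses binary ballots and no transfers, and depends only on the number of voters. If preferences are sufficiently diverse, it elects the full-information winner with probability approaching one, in every equilibrium and against every platform, even one that observes each voter's preferences and private signal. For less diverse electorates we determine exactly the best guarantee that any voting mechanism can offer in the limit, and we show that the same rule attains it. The only power left to the platform is that of a broadcaster who must convince every voter.
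\end{abstract}

\section{Introduction}\label{sec:intro}

Condorcet's jury theorem is the classical argument that a large electorate decides well even if each of its members knows little. Feddersen and Pesendorfer (1997) showed that the argument survives strategic voting and conflicting preferences. Both results take the voters' information as given. Today much of that information is selected by platforms, which know a great deal about their users and may care who wins.

Such a platform can do great damage. Gradwohl, Heller and Hillman (2022) show that if voters are sincere and their own signals are not too accurate, a platform can make its favorite policy win in every state. Heese and Lauermann (2025) show that if voters are strategic, a persuader can obtain any state-contingent outcome in some equilibrium. Both papers take the voting rule as given. This leaves open the question that matters for the design of institutions. Is the weakness a feature of majority rule, or of voting as such?

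We answer this question for strategic voters. We construct a rule, which we call the \emph{ladder rule}, that agrees with majority rule with probability tending to one whenever the margin is not vanishingly small. We evaluate it by its worst equilibrium under the worst information policy of a platform that knows everything. If each policy has some partisans, then in a large electorate this worst case is the full-information outcome. More generally, no voting mechanism has a better limiting worst case in any of the environments that we consider.

We first explain the idea through an example. Section~\ref{sec:lit} reviews earlier work, Section~\ref{sec:model} sets up the model, and Section~\ref{sec:results} defines the rule and proves the main theorem. Section~\ref{sec:ext} contains extensions and Section~\ref{sec:concl} concludes. The main estimate is proved in the appendix.

\subsection{Illustrative Example}\label{sec:example}

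The discussion here is informal. The value $v$ of policy $A$ relative to policy $B$ is $1$ or $-1$, with equal probabilities. Each voter has a private signal of $v$ that is correct with probability $55\%$. She also has a private threshold $y$, uniform on $[-2,2]$, and prefers $A$ when $v>y$. Under full information $A$ would receive $75\%$ of the votes when $v=1$ and $25\%$ when $v=-1$.

\paragraph{Why Majority Rule Fails}
A strategic voter cares only about events in which her ballot matters. In a landslide it almost never does. A platform can therefore govern her vote through very unlikely events in which a tie is relatively more likely. It can sustain a landslide for the wrong policy, because in that landslide no individual could correct the mistake.

\paragraph{Close Counts Are Unstable}
Suppose that the ballots of some large group are compared with a quota $t$, and that $A$ wins if its share exceeds $t$, up to a little noise. Take $25\%<t<75\%$. Each member has a fallback strategy that ignores the platform. If her signal favors $A$, she votes for $A$ when she is among the share $t+\eta$ of the population most inclined toward $A$. If it favors $B$, she uses $t-\eta$ instead. Here $\eta$ is small.

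Compare this strategy with the actual ballots in any close count. In such a count a share $t$ votes for $A$. The group is best served when these are the voters most inclined toward $A$, which is the fallback with $\eta=0$. A positive $\eta$ raises the share when $v=1$ and lowers it when $v=-1$, as the marginal voters wish. The gain is of order $\eta$ and the cost is of order $\eta^2$. So in \emph{every} close count, however the platform brought it about, the members would on average gain by ignoring the platform. In equilibrium, close counts must be rare.

\paragraph{A Ladder of Quotas}
The ladder rule turns every wrong landslide into a close count. A small panel of voters is assigned personal quotas, spread evenly from nearly $0$ to nearly $100\%$. With a small probability the general election is set aside, a point $t$ is drawn at random, and the decision is made by counting the voters whose quotas are near $t$ against their average quota.

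Now suppose that $v=-1$ and $A$ wins the general election. The count at $50\%$ passes. The count near $100\%$ fails, since a quarter of the voters never support $A$. Neighboring counts use almost the same voters and almost the same quota, so some count in between is close. The voters in that count are pivotal in exactly the event that the platform wanted to protect, and they gain by ignoring it. An honest election also has a close count, at $25\%$ in this state. There, however, the marginal voter is indifferent, and her fallback has only a second-order effect. Comparing the two effects shows that the wrong policy rarely wins.

\subsection{A General Model}

The general model has any finite number of states, any prior, and any signals with monotone likelihood ratios. Preferences may be identical, mildly diverse, or diverse enough to include partisans. The rule is the same in all cases.

Without partisans some manipulation may be unavoidable. If a public announcement makes \emph{every} voter prefer $A$, whatever her private signal, then under any mechanism it is an equilibrium for all voters to support $A$ as strongly as they can. Theorem~\ref{thm:main} says that this is the only obstacle. The worst-case loss of the ladder rule converges to the largest loss that such announcements can cause. This loss is zero when there are partisans on both sides. With identical voters, as in Gradwohl, Heller and Hillman (2022), the best accuracy that can be guaranteed is that of the best-informed single voter.

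\section{Related Literature}\label{sec:lit}

Information aggregation by strategic voters was studied by Austen-Smith and Banks (1996), Feddersen and Pesendorfer (1997) and McLennan (1998). Mandler (2012) showed that aggregation is fragile when there is aggregate uncertainty about the signals. Work on the persuasion of voters builds on Kamenica and Gentzkow (2011) and includes Alonso and C\^amara (2016) and Chan et al.\ (2019). The closest papers are Gradwohl, Heller and Hillman (2022), from which we take the question, and Heese and Lauermann (2025), from which we take the combination of strategic voters, private preferences, private signals and a designer of additional information. The account of majority rule in our example is based on the latter paper.

Several papers improve incentives by distorting the decision with a small probability. Laslier and Weibull (2013) show that a slightly randomized majority rule makes informative voting the unique equilibrium, and Gerardi, McLean and Postlewaite (2009) use small distortions to elicit experts' signals. We borrow this general device. In those papers, however, no adversary chooses the information structure. Arieli et al.\ (2025) let an adversary correlate the recommendations of nonstrategic agents, and find that a random dictator is then optimal for large groups.

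Our criterion is that of informationally robust mechanism design, which evaluates a mechanism over all Bayes correlated equilibria (Bergemann and Morris, 2016). Du (2018) and Brooks and Du (2021) construct auctions that extract almost all the surplus in large markets under this criterion. Our theorem is a counterpart for elections, where there are no transfers. We are not aware of an earlier voting rule that aggregates information under every expansion of the voters' information and in every equilibrium. As in that literature, and in the smoothness method of Roughgarden (2015), we bound all equilibria at once by adding up the gains from well-chosen deviations.

Finally, the beliefs at which all voters agree are the cascade sets of social learning. Smith and S{\o}rensen (2000) show that unbounded signals rule out incorrect cascades, and Goeree, Palfrey and Rogers (2006) show that diverse preferences do so. The same two conditions appear in Corollary~\ref{cor:jury}, although our voters move simultaneously and face an adversary.

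\section{Model}\label{sec:model}

There are $n$ voters and two policies, $A$ and $B$. The state $v$ is drawn from a finite set $V\subset\mathbb{R}$ according to a full-support prior $p$. Voter $i$ has a threshold $y_i$. Her payoff is $v-y_i$ if $A$ is chosen and $0$ if $B$ is chosen. We write $y_i=Q(u_i)$, where $Q:[0,1]\to\mathbb{R}$ is nondecreasing and the ranks $u_i$ are independent, uniform on $[0,1]$, and independent of the state and the signals. Voter $i$ observes her \emph{type} $(u_i,s_i)$. Given $v$, the signals $s_i\in\mathbb{R}$ are independent, with density $\pi_v$ relative to a common $\sigma$-finite measure. Let $\ylo=Q(0)$, $y^*=Q(1/2)$ and $\yhi=Q(1)$. We assume the following.

\begin{enumerate}
\item[(A1)] Different states have different signal distributions, and $\pi_v(s)\pi_{v'}(s')\ge\pi_v(s')\pi_{v'}(s)$ whenever $v<v'$ and $s<s'$.
\item[(A2)] The electorate is either \emph{homogeneous}, meaning that $Q$ is constant, or \emph{heterogeneous}, meaning that the thresholds have a density bounded away from zero and infinity on $[\ylo,\yhi]$.
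\item[(A3)] None of $\ylo,y^*,\yhi$ belongs to $V$.
\end{enumerate}

With two states, (A1) only requires that signals be informative, since they can be ordered by their likelihood ratios. We call $(V,p,Q,\pi)$ the \emph{environment}. The \emph{better} policy is the one that the median voter prefers under full information. It is $A$ on $V_A=\{v\in V:v>y^*\}$ and $B$ on $V_B=\{v\in V:v<y^*\}$.

A \emph{mechanism} gives each voter a finite set of ballots and specifies the probability $f(a)$ that $A$ is chosen at each ballot profile $a$. Procedures with several rounds are included through their normal forms.

A \emph{designer} (the platform) sends each voter a private message from a finite set. The joint distribution of the messages may depend arbitrarily on the state and on the types of all voters. The designer knows the mechanism, and the voters know the designer's policy. Each voter chooses a ballot as a function of her type and her message, and the solution concept is Bayes--Nash equilibrium.\footnote{An equilibrium exists by Milgrom and Weber (1985), since the joint law of the voters' information is absolutely continuous with respect to the product of its marginals. Our upper bound does not use the finiteness of the message sets.}

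The \emph{loss} in an equilibrium is the median voter's shortfall relative to full information,
\[
\E\big[\,|v-y^*|\cdot\one\{\text{the better policy is not chosen}\}\big].
\]
It tends to zero exactly when the probability of a wrong decision does. The \emph{worst-case loss} $L(f)$ is the supremum of the loss over all designers and all equilibria.

\section{Results}\label{sec:results}

\subsection{The Ladder Rule}\label{sec:rule}

Ballots are binary, and $a_i=1$ is a vote for $A$. Set
\[
w=n^{-1/8},\qquad \gamma=w^{1/2},\qquad \alpha=w^{7/4},\qquad m=\lceil n^{3/4}\rceil .
\]
Each voter has a public personal quota $x_i$. The quotas of $m$ panel members are equally spaced in $[\gamma,1-\gamma]$, endpoints included. Every other voter has $x_i=1/2$. The general margin and the margin at $t\in[\gamma,1-\gamma]$ are
\[
M(a)=\frac1n\sum_i a_i-\frac12,\qquad
T_t(a)=\sum_i k_i(t)(a_i-x_i),\quad\text{where}\quad
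k_i(t)=\frac{e^{-|x_i-t|/w}}{\sum_j e^{-|x_j-t|/w}} .
\]
Let $H(r)=1/(1+e^{-r})$ and $\Lambda(r)=\log(1+\log(1+e^r))$. The count at $t$ passes with probability $h_t=H(T_t/w)$. The ladder rule chooses $A$ with probability
\begin{equation}\label{eq:rule}
f_n=(1-2w)\,H\Big(\frac Mw\Big)
+\frac{w}{1-2\gamma}\int_\gamma^{1-\gamma}h_t\,dt
+w\Big[\frac12+\alpha\Lambda\Big(\frac{T_{1-\gamma}}{w}\Big)-\alpha\Lambda\Big(-\frac{T_\gamma}{w}\Big)\Big].
\end{equation}
We always take $n$ large enough that $\gamma<1/4$ and the bracket lies in $[0,1]$.

The first term is majority rule with a little noise, and the second is the ladder. The third is a coin toss, tilted slightly by the margins of the two end counts. It makes the voters at the ends of the ladder pivotal when all counts agree. The rule is strictly increasing in every vote and treats $A$ and $B$ symmetrically. If $|M|\ge w\log n$, it elects the majority winner with probability at least $1-2w-1/n$.

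\subsection{The Optimal Guarantee}

Think of a nonnegative vector $\mu$ on $V$ as the joint probabilities of the states and some public announcement. Call $\mu$ \emph{$A$-unanimous} if
\[
\sum_v\mu(v)\pi_v(s)(v-\yhi)\ge0\quad\text{for almost every }s,
\]
and \emph{$B$-unanimous} if the same holds with $\ylo-v$ in place of $v-\yhi$. After an $A$-unanimous announcement every type weakly prefers $A$. Define
\begin{equation}\label{eq:Lstar}
L^*=\max\Big\{\sum_{v\in V_B}\mu_A(v)|v-y^*|+\sum_{v\in V_A}\mu_B(v)|v-y^*|\Big\},
\end{equation}
where $\mu_A$ is $A$-unanimous, $\mu_B$ is $B$-unanimous, and $\mu_A+\mu_B\le p$. The maximum is over a nonempty compact set.

\begin{theorem}\label{thm:main}
In every environment satisfying (A1)--(A3):
\begin{enumerate}
\item For every $n$ and every mechanism $f$, even one tailored to the environment, $L(f)\ge L^*$.
\item The ladder rule satisfies $\lim_{n\to\infty}L(f_n)=L^*$.
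\end{enumerate}
\end{theorem}

The proof of part 2 rests on one inequality, for which we need some notation. For a bounded function $g$ of the signal, write $\bar g(v)=\E[g(s_i)\mid v]$. Fix a strictly increasing function $\varphi:\mathbb{R}\to(0,1)$. By (A1), higher states strictly stochastically dominate lower ones, so $\bar\varphi$ is strictly increasing. Call a pair of bounded nonnegative functions $g_A,g_B$ \emph{admissible} if
\[
(v-\yhi)\big(1-\bar g_A(v)\big)>0\quad\text{and}\quad(v-\ylo)\big(\bar g_B(v)-1\big)>0\qquad\text{for all }v\in V.
\]
If $g\ge0$ is bounded and $\bar g$ is positive and strictly decreasing, then some positive multiple of $g$ can serve as $g_A$. The same holds for $g_B$ when $\bar g$ is positive and strictly increasing. In particular, admissible pairs exist.

Let $\delta>0$ be the distance between $V$ and $\{\ylo,y^*,\yhi\}$, and let
\[
I_v=\{t\in[\gamma,1-\gamma]:|v-Q(t)|\ge\delta\}.
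\]
These are the quotas at which the marginal voter is far from indifferent in state $v$. Given an equilibrium of $f_n$, put
\[
\mu_A^n(v)=p(v)\,\E[h_{1-\gamma}\mid v],\qquad \mu_B^n(v)=p(v)\,\E[1-h_\gamma\mid v].
\]
Thus $\mu_A^n$ records when the top count passes, and $\mu_B^n$ records when the bottom count fails. The function $t\mapsto h_t$ is Lipschitz, and we write $h_t'$ for its derivative.

\begin{lemma}\label{lem:key}
Fix $\beta\in\mathbb{R}$ and an admissible pair $g_A,g_B$. There are $c>0$ and $\eps_n\to0$ such that, for all large $n$, every designer and every equilibrium of $f_n$ satisfy
\begin{equation}\label{eq:key}
c\,n^{1/32}\,\E\int_{I_v}|h_t'|\,dt\ \le\
e^\beta\sum_v\mu_A^n(v)(v-\yhi)\bar g_A(v)
+\sum_v\mu_B^n(v)(\ylo-v)\bar g_B(v)+\eps_n .
\end{equation}
\end{lemma}

The right side of \eqref{eq:key} is bounded, so the result of the count rarely changes as $t$ moves through $I_v$. The left side is nonnegative, so the top count can pass only on evidence that would convince the voter most hostile to $A$, and likewise at the bottom. The lemma is proved in the appendix.

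\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Part 1.} Let $(\mu_A,\mu_B)$ attain \eqref{eq:Lstar}. In state $v$ the designer publicly announces ``$A$'' with probability $\mu_A(v)/p(v)$, announces ``$B$'' with probability $\mu_B(v)/p(v)$, and otherwise reveals $v$. After ``$A$'', let the voters play a fixed ballot profile that maximizes $f$, regardless of their types. Being pivotal then conveys no information. Every type weakly prefers $A$ and cannot raise its probability, so nobody gains by deviating. After ``$B$'', let them play a profile that minimizes $f$. After $v$ is revealed, let them play any equilibrium.

Integrating the definition of $A$-unanimity over $s$ gives $\sum_v\mu_A(v)(v-y^*)\ge0$. So after ``$A$'', no state-independent lottery has a smaller loss than choosing $A$ for sure. The loss from this announcement is therefore at least the first sum in \eqref{eq:Lstar}. In the same way, the loss from ``$B$'' is at least the second sum.

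\emph{Part 2.} Take any sequence of designers and equilibria. Pass to a subsequence along which the loss converges to its upper limit, $\mu_A^n\to\mu_A$ and $\mu_B^n\to\mu_B$. By part 1, it suffices to show that the limiting loss is at most $L^*$.

We first compute this limit. Lemma~\ref{lem:key} gives
\begin{equation}\label{eq:flat}
\E\int_{I_v}|h_t'|\,dt\to0 .
\end{equation}
Every voter outside the panel has $k_i(1/2)\ge1/n$, so $\sum_i|k_i(1/2)-1/n|\le2m/n$. The quotas average to $1/2$, and hence $|M-T_{1/2}|\le 2m/n\le4w^2$. It follows that $|f_n-h_{1/2}|\le3w$. If $v\in V_B$ then $[1/2,1-\gamma]\subseteq I_v$, and if $v\in V_A$ then $[\gamma,1/2]\subseteq I_v$. By \eqref{eq:flat}, the probability of state $v$ and a wrong decision converges to $\mu_A(v)$ in the first case and to $\mu_B(v)$ in the second. The limiting loss is thus the objective in \eqref{eq:Lstar}, evaluated at $(\mu_A,\mu_B)$.

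We next show that $\mu_A$ is $A$-unanimous. Drop the left side of \eqref{eq:key}, let $n\to\infty$, divide by $e^\beta$, and let $\beta\to\infty$. This gives $\sum_v\mu_A(v)(v-\yhi)\bar g_A(v)\ge0$ for every admissible $g_A$. Let $J$ be any lower set of signals. For each $\eps>0$, a positive multiple of $\one_J+\eps(1-\varphi)$ is admissible. Letting $\eps\to0$ yields
\begin{equation}\label{eq:lower}
\int_J(P_+-P_-)\ge0,
\end{equation}
where
\[
P_+(s)=\sum_{v>\yhi}\mu_A(v)\pi_v(s)(v-\yhi),\qquad
P_-(s)=\sum_{v<\yhi}\mu_A(v)\pi_v(s)(\yhi-v).
\]
For $s<s'$, (A1) gives $P_-(s')P_+(s)\le P_-(s)P_+(s')$. Hence $P_+(s')<P_-(s')$ implies $P_+(s)\le P_-(s)$. Let $J$ be the smallest lower set containing $\{P_+<P_-\}$. The integrand in \eqref{eq:lower} is nonpositive on $J$, so $\{P_+<P_-\}$ is a null set, as required. Letting $\beta\to-\infty$ shows in the same way that $\mu_B$ is $B$-unanimous.

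It remains to meet the constraint $\mu_A+\mu_B\le p$. If $v\notin[\ylo,\yhi]$ then $I_v=[\gamma,1-\gamma]$, and \eqref{eq:flat} gives $\mu_A(v)+\mu_B(v)=p(v)$. If $\ylo<v<\yhi$, replace $\mu_A(v)$ by zero when $v\in V_A$, and replace $\mu_B(v)$ by zero when $v\in V_B$. This removes only nonpositive terms from the unanimity conditions and does not change the objective. The resulting pair is feasible in \eqref{eq:Lstar}, so the limiting loss is at most $L^*$.
\end{proof}

\subsection{A Manipulation-Proof Jury Theorem}

\begin{corollary}\label{cor:jury}
Suppose that one of the following holds.
\begin{enumerate}
\item Each policy has partisans: $\ylo<\min V$ and $\yhi>\max V$.
\item There are two states, and the likelihood ratio of the signal is essentially unbounded in both directions.
\end{enumerate}
Then the ladder rule chooses the better policy with probability tending to one, uniformly over all designers and all equilibria. The better policy also receives a majority of the ballots with probability tending to one.
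\end{corollary}

\begin{proof}
In the first case the only unanimous vector is zero. In the second case, suppose that $v\in V_B$ and let $v'$ be the other state. If $\mu_A$ is $A$-unanimous, then $\mu_A(v)\pi_v\le C\pi_{v'}$ almost everywhere for some constant $C$, which forces $\mu_A(v)=0$. Likewise $\mu_B$ vanishes on $V_A$. So $L^*=0$ in both cases, and Theorem~\ref{thm:main} applies. Finally, whenever the better policy lacks a strict majority, \eqref{eq:rule} rejects it with probability at least $1/2-w$. This event must therefore have vanishing probability.
\end{proof}

The private signals may be arbitrarily weak, and the shares of partisans may be arbitrarily small and unequal. The ladder itself is almost never used. The mere possibility of its use makes the ordinary majority correct.

\subsection{Symmetric Binary Signals}

We now evaluate $L^*$ for the signals used by Gradwohl, Heller and Hillman (2022). Here the loss equals the probability of a wrong decision.

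\begin{corollary}\label{cor:binary}
Let $v=\pm1$ be equally likely, and let the thresholds be uniform on $[-\kappa,\kappa]$, where $\kappa\ge0$ and $\kappa\ne1$. Each voter has a symmetric binary signal and knows its accuracy. The accuracies are independent draws from a distribution on $[1/2,1]$ with essential supremum $q>1/2$. If $\kappa>1$ then $L^*=0$. If $\kappa<1$ then
\[
L^*=\frac{(1-q)(1-\kappa)}{(1-q)(1-\kappa)+q(1+\kappa)} .
\]
\end{corollary}

\begin{proof}
The case $\kappa>1$ is covered by Corollary~\ref{cor:jury}. Let $\kappa<1$, and denote the displayed fraction by $e$. A vector $\mu_A$ is $A$-unanimous exactly when $(1-q)(1-\kappa)\mu_A(1)\ge q(1+\kappa)\mu_A(-1)$. Equivalently, at most a share $e$ of its mass is on the state $-1$. The condition on $\mu_B$ is symmetric, so $L^*\le e$. A symmetric public signal with error probability $e$ attains this bound.
\end{proof}

When $\kappa=0$ the guaranteed accuracy is $q$. With identical preferences, therefore, no institution can promise more than the best-informed voter would achieve alone. Any diversity of preferences improves this guarantee when $q<1$, and enough diversity makes it perfect.

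\section{Extensions}\label{sec:ext}

\subsection{Several Platforms and Communication among Voters}

The proof uses very little about equilibrium. Consider any joint distribution of the state, the types and the ballots under which the state and the types have the law specified in Section~\ref{sec:model}. Define the \emph{regret} of voter $i$ as the supremum of her expected gain from switching to a strategy that depends only on her type, or zero if this supremum is negative.

\begin{proposition}\label{prop:regret}
Along any sequence of such distributions in which the sum of the voters' regrets under $f_n$ is $o(n^{-11/32})$, the upper limit of the loss is at most $L^*$.
\end{proposition}

\begin{proof}
Equilibrium is used only in inequality \eqref{eq:eq} of the appendix. Under the hypothesis, that inequality holds up to an error of $o(n^{-11/32})=o(w\alpha)$, which is absorbed into $\eps_n$ in Lemma~\ref{lem:key}.
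\end{proof}

The guarantee therefore holds in every equilibrium of any game in which the vote is preceded by costless communication. Platforms may compete or lack commitment, and voters may talk to them and to one another. In all these cases a voter can communicate as before and then vote on her type alone, so her regret is zero.

\subsection{More General Preferences}

Heese and Lauermann (2025) have two states and give each voter a private pair of payoffs, one for each state. Some voters may then rank the states in the opposite way from the rest. Label the states $0$ and $1$, and let $\Phi(\zeta)$ be the probability that a voter prefers $A$ when state $1$ has probability $\zeta$. Suppose that indifference has probability zero at every belief, that $0<\Phi(0)<1/2<\Phi(1)<1$, and that $\Phi$ has a derivative bounded away from zero and infinity. Suppose also that preferences are independent draws, independent of the state and the signals, and that the designer does not observe them.

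Corollary~\ref{cor:jury} holds in this setting too. Since $f_n$ is strictly increasing, each signal and message determine a belief $\zeta$, obtained by weighting events by the effect of the voter's ballot. She then votes for $A$ with probability $\Phi(\zeta)$. The equilibrium voting probabilities thus depend on preferences only through $\Phi$. Extend $\Phi$ linearly on $[-1,0]$ and $[1,2]$ to a distribution function on $[-1,2]$. Our model with $V=\{0,1\}$ and this distribution of thresholds has the same equilibrium voting probabilities, and it has partisans on both sides.

\subsection{Sincere Voters}

Our rule works through incentives, so it does not protect sincere voters, who simply vote for the policy they believe to be best for them. With binary ballots, no rule protects them fully.

\begin{proposition}\label{prop:sincere}
In the example of Section~\ref{sec:example} with sincere voters, there is a public signal under which the error probability is bounded away from zero, uniformly over $n$ and over all rules with binary ballots.
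\end{proposition}

\begin{proof}
Let $\Phi_v(\zeta)$ be the probability of a vote for $A$ in state $v$ when the public belief in state $1$ is $\zeta$. This function is continuous, and $\Phi_1(0)=1/4<1/2<\Phi_1(1/2)$. Choose $\zeta\in(0,1/2)$ with $\Phi_1(\zeta)=1/2$. By symmetry, $\Phi_{-1}(1-\zeta)=1/2$. Send a symmetric public signal with error probability $\zeta$. Whenever this signal is wrong, the ballots are independent fair coins in either state. Every rule therefore errs with probability at least $\zeta/2$.
\end{proof}

Pivotal reasoning is what the persuader of Heese and Lauermann (2025) exploits. Under a suitable rule it is also what defeats the persuader.

\subsection{Targeting vs.\ Broadcasting}

The designer in part 1 of Theorem~\ref{thm:main} sends one public message and knows nothing about individual voters. The designer in part 2 sends private messages and knows every voter's type. The two bounds coincide. Under the ladder rule, then, private channels and personal data add nothing in the limit to the greatest harm that a platform can cause. This contrasts with the setting of Gradwohl, Heller and Hillman (2022), where private messages can secure a certain victory that public messages cannot.

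\section{Conclusion}\label{sec:concl}

When voters are strategic, the vulnerability of elections to information design is largely a property of the voting rule. Majority rule allows a wrong landslide in which nobody matters. A rarely used ladder of quotas ensures that somebody does. One rule, which needs no knowledge of the electorate, restores the jury theorem whenever any mechanism can and otherwise attains the smallest possible worst-case loss.

The result is asymptotic, and we have made no attempt to optimize the rate of convergence, which is slow in our proof. The argument also uses the finiteness of the state space and the absence of gaps in the distribution of thresholds. Whether a comparable guarantee is possible with a continuum of states, or when a fixed share of the voters is sincere, remains open.

\appendix
\section{Appendix: Proof of Lemma~\ref{lem:key}}

Let $\ell=\log n$, and recall that $1/n=w^8$. The letters $c$ and $C$ denote positive constants that depend only on the environment, $\varphi$, $\beta$, $g_A$ and $g_B$, and that may change from line to line. Throughout, $n$ is large. All estimates are uniform in $t$, the designer and the equilibrium. By (A2), $Q$ is Lipschitz, and in the heterogeneous case so is its inverse.

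\paragraph{Step 1: Counts.}
Call a probability vector $k$ on the voters a \emph{count centered at $t$} if
\begin{equation}\label{eq:count}
\max_i k_i\le Cw^5\qquad\text{and}\qquad\sum_i k_i(x_i-t)^2\le5w^2\ell^2 .
\end{equation}
Such a count satisfies $\sum_ik_i|x_i-t|\le Cw\ell$. Its margin is $T(a)=\sum_ik_i(a_i-x_i)$.

The uniform vector is a count centered at $1/2$, because $m/n\le2w^2$, and its margin is $M$. The vector $k(t)$ is a count centered at $t$. Indeed, at least $cmw\ge cw^{-5}$ quotas lie within $w$ of $t$, so the denominator of $k_i(t)$ is at least $cw^{-5}$. Moreover, the voters with $|x_i-t|>2w\ell$ have total weight at most $1/n$. The right derivative of $k_i(t)$ satisfies
\begin{equation}\label{eq:kprime}
w|k_i'(t)|\le2k_i(t).
\end{equation}

\paragraph{Step 2: The deviations.}
Put $\eta=w\ell^2$ in the heterogeneous case and $\eta=\gamma$ in the homogeneous case. In both cases $w\ell^2\le\eta\le\gamma$. Voter $i$'s deviation is to ignore her message and cast the ballot $b_i=\one\{u_i\le x_i+d_i(s_i)\}$, where
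\[
d_i(s)=\begin{cases}
(1-x_i)\big(1-g_A(s)\big)&\text{if }x_i\ge1-2\gamma,\\
x_i\big(g_B(s)-1\big)&\text{if }x_i\le2\gamma,\\
\eta\big(\varphi(s)-z_i\big)&\text{otherwise.}
\end{cases}
\]
Here $z_i\in[-1,2]$ is chosen so that $\bar\varphi(v)-z_i\ge c$ when $v>Q(x_i)$ and $\bar\varphi(v)-z_i\le-c$ when $v\le Q(x_i)$. This is possible because $V$ is finite and $\bar\varphi$ is strictly increasing.

Call the voters in the first two cases \emph{end voters}. Let $\eta_i=\gamma$ for end voters and $\eta_i=\eta$ for the others. We have $x_i+d_i\in[0,1]$, so $\E[b_i\mid v]=x_i+\bar d_i(v)$. By admissibility and the choice of $z_i$,
\begin{equation}\label{eq:dev}
|d_i|\le C\eta_i,\qquad \big(v-Q(x_i)\big)\bar d_i(v)\ge c\,\eta_i\,|v-Q(x_i)| .
\end{equation}
For end voters we also have $|v-Q(x_i)|\ge\delta/2$, by (A3).

For any function $F$ of the ballots, define
\[
\Gamma(F)=\sum_ie^{\beta x_i}(v-y_i)\big(F(a)-F(b_i,a_{-i})\big),
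\]
where $a$ is the realized ballot profile. The map $\Gamma$ is linear and vanishes on constants. In equilibrium no voter gains from her deviation, so
\begin{equation}\label{eq:eq}
\E\,\Gamma(f_n)\ge0 .
\end{equation}
We will bound $\Gamma$ separately on each term of \eqref{eq:rule}.

\paragraph{Step 3: A single count.}
Fix a state $v$ and a count $k$ centered at $t$. Write $\Delta=v-Q(t)$ and $o_i=\one\{u_i\le t\}$, and define
\[
G(a)=\sum_ik_ie^{\beta(x_i-t)}(v-y_i)(a_i-b_i),\qquad
R(a)=\sum_ik_i|y_i-Q(t)|\,|a_i-o_i| .
\]
Let $\Psi(r)$ be one of $H(r)$, $\Lambda(r)$ and $-\Lambda(-r)$. In each case $0<\Psi'\le1$ and $|(\log\Psi')'|\le1$. One ballot changes $T/w$ by at most $Cw^4$, so the mean value theorem gives
\begin{equation}\label{eq:mvt}
\Gamma\big(\Psi(T/w)\big)=e^{\beta t}\,\frac{\Psi'(T(a)/w)}{w}\,\big(G(a)+O(w^4)\big).
\end{equation}
Since $Q$ is nondecreasing, we have the identity
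\[
(v-y_i)(a_i-b_i)=\Delta(a_i-b_i)-|y_i-Q(t)|\,|a_i-o_i|+|y_i-Q(t)|\,|b_i-o_i| .
\]
Multiply by $k_ie^{\beta(x_i-t)}$, sum over $i$, and use $|e^{\beta(x_i-t)}-1|\le C|x_i-t|$. For every $a$ this gives
\begin{equation}\label{eq:G}
G(a)\le\Delta\big(T(a)-T(b)\big)+Cw\ell|\Delta|-cR(a)+CR(b).
\end{equation}

Call the type profile \emph{typical} for this count if each of
\[
T(b),\qquad R(b),\qquad\sum_ik_i\one\{|u_i-t|\le\sqrt w\},\qquad w\sum_ik_i'(t)\,o_i
\]
is within $w^2$ of its mean given $v$. The last quantity is included only when $k=k(t)$. Given $v$, each is a sum of independent terms with ranges at most $Ck_i$, and $\sum_ik_i^2\le Cw^5$. By Hoeffding's inequality, the profile is atypical with probability at most $8e^{-c/w}$. The quantity in \eqref{eq:mvt} is always $O(1/w)$, and $h_t'$ is always $O(1/w^2)$. Atypical profiles therefore contribute $O(w^7)$ to each expectation below, and from now on we consider typical ones. Typicality does not involve the actual ballots. The following bounds hold for \emph{every} $a$, which is why the designer's policy plays no role.

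If $b_i\ne o_i$ then $|u_i-t|\le|x_i-t|+C\eta_i$. Hence
\begin{equation}\label{eq:Rb}
R(b)\le C\sum_ik_i\eta_i^2+Cw^2\ell^2,\qquad T(b)=\sum_ik_i\bar d_i(v)+O(w^2).
\end{equation}
By \eqref{eq:dev} and the Lipschitz property of $Q$, each voter satisfies
\begin{align*}
-\Delta\bar d_i(v)+C\eta_i^2
&\le-c\,\eta_i|v-Q(x_i)|+C\eta_i^2+C(x_i-t)^2\\
&\le-c\,\eta|v-Q(x_i)|+C\eta^2+C(x_i-t)^2\\
&\le-c\,\eta|\Delta|+C\eta^2+C(x_i-t)^2 .
\end{align*}
For end voters, the second line holds because $|v-Q(x_i)|\ge\delta/2$, so that the term of order $\gamma$ absorbs the term of order $\gamma^2$. Substitute into \eqref{eq:G}, and use \eqref{eq:count} and $w\ell=o(\eta)$. We obtain
\begin{equation}\label{eq:G2}
G(a)\le\Delta\,T(a)-c\,\eta|\Delta|+C\eta^2-cR(a).
\end{equation}

\paragraph{Step 4: The general election and the ladder.}
Take $\Psi=H$, and let $S=H'(T(a)/w)/w\le1/w$. If $|T(a)|>w\ell$, then $S\le1/(nw)=w^7$, and so $\Gamma(H(T/w))\le Cw^7$. If $|T(a)|\le w\ell$, then the first term in \eqref{eq:G2} is $o(\eta)|\Delta|$, and \eqref{eq:mvt} gives
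\begin{equation}\label{eq:close}
\Gamma\big(H(T/w)\big)\le S\big(-c\,\eta|\Delta|+C\eta^2-cR(a)\big).
\end{equation}
When $|\Delta|\ge\delta$, the right side is at most $-cS(\eta+R(a))$. For the general election $\Delta=v-y^*$, and therefore
\begin{equation}\label{eq:general}
\E\,\Gamma\big(H(M/w)\big)\le Cw^7 .
\end{equation}

Now let $k=k(t)$, and let $T_t'$ be the right derivative of $T_t(a)$ in $t$, so that $h_t'=ST_t'$. We claim that
\begin{equation}\label{eq:slope}
w^{3/2}|T_t'|\le C\big(\eta+R(a)\big).
\end{equation}
In the homogeneous case this follows from $\eta=\sqrt w$ and from $w|T_t'|\le2$, which holds by \eqref{eq:kprime}. In the heterogeneous case, let $D=\sum_ik_i|a_i-o_i|$, and write
\[
a_i-x_i=(a_i-o_i)+(o_i-t)+(t-x_i).
\]
Then \eqref{eq:kprime} and typicality give $w|T_t'|\le2D+Cw\ell$. The voters with $|u_i-t|\le\sqrt w$ have total weight at most $3\sqrt w$, and all other voters have $|y_i-Q(t)|\ge c\sqrt w$. Thus $D\le3\sqrt w+CR(a)/\sqrt w$. This proves \eqref{eq:slope}, because $w\le\eta$.

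For $t\in I_v$, we combine \eqref{eq:close} and \eqref{eq:slope} to get
\[
\Gamma(h_t)\le-c\,w^{3/2}|h_t'|+Cw^7 .
\]
This bound also holds when $|T_t(a)|>w\ell$, since then $|h_t'|\le2w^6$.

Quotas $t\notin I_v$ occur only in the heterogeneous case. For these, the right side of \eqref{eq:close} is at most $C\eta^2/w$, and it is positive only if $|v-Q(t)|\le C\eta$. The set of such $t$ has length at most $C\eta$, so their total contribution is at most $C\eta^3/w=Cw^2\ell^6$. Integrating over $t$ and taking expectations, we obtain in both cases
\begin{equation}\label{eq:ladder}
\E\int_\gamma^{1-\gamma}\Gamma(h_t)\,dt\le-c\,w^{3/2}\,\E\int_{I_v}|h_t'|\,dt+Cw^2\ell^6 .
\end{equation}

\paragraph{Step 5: The end counts.}
Let $t=1-\gamma$, $k=k(t)$, $T=T_t(a)$ and $\rho=\bar g_A(v)$. We claim that
\begin{equation}\label{eq:top}
\Gamma\big(\Lambda(T_{1-\gamma}/w)\big)\le e^\beta\,h_{1-\gamma}\,(v-\yhi)\,\rho+o(1).
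\end{equation}
If $T<-w\ell$, then $\Lambda'(T/w)\le h_{1-\gamma}\le1/n$ and the claim is immediate. So suppose that $T\ge-w\ell$. We always have $T\le\sum_ik_i(1-x_i)\le\gamma+Cw\ell$.

Every voter satisfies $\bar d_i(v)=\gamma(1-\rho)+O(|x_i-t|)$. For $x_i\ge1-2\gamma$ this follows from the definition of $d_i$. For the other voters it follows from $|d_i|\le C\gamma\le C|x_i-t|$. So \eqref{eq:Rb} gives $T(b)=\gamma(1-\rho)+O(w\ell)$ and $R(b)\le Cw$. Also $\Delta=v-\yhi+O(\gamma)$, $|T|\le C\gamma$ and $\gamma^2=w$. Hence \eqref{eq:G} yields
\[
G(a)\le(v-\yhi)\big(T+(\rho-1)\gamma\big)+Cw\ell .
\]
Put $Z=w\big(1+\log(1+e^{T/w})\big)$. Then $\Lambda'(T/w)/w=h_{1-\gamma}/Z$. Moreover, $|Z-T|\le Cw\ell$ and $0<Z\le\gamma(1+o(1))$. By \eqref{eq:mvt},
\[
\Gamma\big(\Lambda(T_{1-\gamma}/w)\big)\le e^{\beta t}h_{1-\gamma}
\Big[(v-\yhi)+\frac{(v-\yhi)(\rho-1)\gamma+Cw\ell}{Z}\Big].
\]
Admissibility gives $(v-\yhi)(\rho-1)<0$, and $w\ell=o(\gamma)$, so the numerator is negative. Replacing $Z$ by its upper bound shows that the bracket is at most $(v-\yhi)\rho+o(1)$. This proves \eqref{eq:top}.

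Exchanging the roles of $A$ and $B$, and noting that $e^{\beta\gamma}\to1$, we get in the same way
\begin{equation}\label{eq:bottom}
\Gamma\big(-\Lambda(-T_\gamma/w)\big)\le(1-h_\gamma)(\ylo-v)\,\bar g_B(v)+o(1).
\end{equation}

\paragraph{Step 6: Adding up.}
Apply $\Gamma$ to \eqref{eq:rule}, take expectations, and divide by $w$. By \eqref{eq:eq}, \eqref{eq:general}, \eqref{eq:ladder}, \eqref{eq:top} and \eqref{eq:bottom},
\begin{multline*}
c\,w^{3/2}\,\E\int_{I_v}|h_t'|\,dt\le Cw^6+Cw^2\ell^6\\
+\alpha\Big[e^\beta\sum_v\mu_A^n(v)(v-\yhi)\bar g_A(v)+\sum_v\mu_B^n(v)(\ylo-v)\bar g_B(v)+o(1)\Big].
\end{multline*}
Divide by $\alpha=w^{7/4}$. Since $w^2\ell^6=o(\alpha)$ and $w^{3/2}/\alpha=n^{1/32}$, this is \eqref{eq:key}. \qed

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{4pt}

Alonso, R. and C\^amara, O. (2016). Persuading voters. \emph{American Economic Review}, 106, 3590--3605.

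Arieli, I., Babichenko, Y., Talgam-Cohen, I. and Zabarnyi, K. (2025). A random dictator is all you need. \emph{American Economic Journal: Microeconomics}, 17.

Austen-Smith, D. and Banks, J. S. (1996). Information aggregation, rationality, and the Condorcet jury theorem. \emph{American Political Science Review}, 90, 34--45.

Bergemann, D. and Morris, S. (2016). Bayes correlated equilibrium and the comparison of information structures in games. \emph{Theoretical Economics}, 11, 487--522.

Brooks, B. and Du, S. (2021). Optimal auction design with common values: An informationally robust approach. \emph{Econometrica}, 89, 1313--1360.

Chan, J., Gupta, S., Li, F. and Wang, Y. (2019). Pivotal persuasion. \emph{Journal of Economic Theory}, 180, 178--202.

Du, S. (2018). Robust mechanisms under common valuation. \emph{Econometrica}, 86, 1569--1588.

Feddersen, T. and Pesendorfer, W. (1997). Voting behavior and information aggregation in elections with private information. \emph{Econometrica}, 65, 1029--1058.

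Gerardi, D., McLean, R. and Postlewaite, A. (2009). Aggregation of expert opinions. \emph{Games and Economic Behavior}, 65, 339--371.

Goeree, J. K., Palfrey, T. R. and Rogers, B. W. (2006). Social learning with private and common values. \emph{Economic Theory}, 28, 245--264.

Gradwohl, R., Heller, Y. and Hillman, A. (2022). Social media and democracy. arXiv:2206.14430.

Heese, C. and Lauermann, S. (2025). Persuasion and information aggregation in elections. \emph{Journal of Political Economy}, 133, 3305--3348.

Kamenica, E. and Gentzkow, M. (2011). Bayesian persuasion. \emph{American Economic Review}, 101, 2590--2615.

Laslier, J.-F. and Weibull, J. W. (2013). An incentive-compatible Condorcet jury theorem. \emph{Scandinavian Journal of Economics}, 115, 84--108.

Mandler, M. (2012). The fragility of information aggregation in large elections. \emph{Games and Economic Behavior}, 74, 257--268.

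McLennan, A. (1998). Consequences of the Condorcet jury theorem for beneficial information aggregation by rational agents. \emph{American Political Science Review}, 92, 413--418.

Milgrom, P. R. and Weber, R. J. (1985). Distributional strategies for games with incomplete information. \emph{Mathematics of Operations Research}, 10, 619--632.

Roughgarden, T. (2015). Intrinsic robustness of the price of anarchy. \emph{Journal of the ACM}, 62, Article 32.

Smith, L. and S{\o}rensen, P. (2000). Pathological outcomes of observational learning. \emph{Econometrica}, 68, 371--398.

\endgroup
\end{document}
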